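\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:normal}}
\newtheorem*{MainB}{Theorem~\ref{thm:commutator}}
\newtheorem*{MainC}{Theorem~\ref{thm:distortion}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Normal generators of homeomorphism groups of ordinals]{Normal generators of homeomorphism groups\\ of ordinals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhat--Chen--Mamun--Verbanac--Vergo--Vlamis classifying the normal generators of the homeomorphism group of \( \omega^{\alpha+1}+1 \), where \( \alpha \) is any ordinal.
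The proof uses neither fragmentation nor infinite products, and it lowers the bound on the number of conjugates from twelve to four, which is optimal.

The same argument shows that every element of the group is a commutator.
We also include a brief proof that the group is strongly distorted.
\end{abstract}

\maketitle

\section{Introduction}

An ordinal becomes a topological space when it is given the order topology, and so it has a group of homeomorphisms.
For the first infinite ordinal \( \omega \), this group is the symmetric group \( \Sym(\bn) \), where \( \bn = \{1,2,\ldots\} \).
Bhat, Chen, Mamun, Verbanac, Vergo, and Vlamis \cite{BCMVVV} extended several classical theorems about \( \Sym(\bn) \) to the groups
\[
	G = \Homeo(\omega^{\alpha+1}+1) \cong \Homeo(\omega^{\alpha+1}),
\]
which they denote \( \mathrm H_{\alpha,1} \).
Here \( \alpha \) is an arbitrary, possibly uncountable, ordinal.
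Our purpose is to simplify the proof of their main theorem.

We need some terminology to state it.
The last nonempty Cantor--Bendixson derivative of \( \omega^{\alpha+1} \) is a countably infinite set \( N \), whose elements are the points of \emph{maximal rank}; the group \( G \) permutes them.
We say that \( h \in G \) \emph{normally generates} \( G \) if no proper normal subgroup contains \( h \).
The \emph{\( h \)-width} of \( G \) is the least \( k \) for which products of at most \( k \) conjugates of \( h^{\pm1} \) exhaust \( G \), and \( h \) \emph{uniformly normally generates} \( G \) if there is such a \( k \).

\begin{MainA}[Normal generators]
Let \( \alpha \) be an ordinal.
The following conditions on \( h \in G \) are equivalent:
\begin{enumerate}[(i)]
	\item \( h \) normally generates \( G \).
	\item \( h \) uniformly normally generates \( G \).
	\item \( h \) moves infinitely many points of \( N \).
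\end{enumerate}
When they hold, every element of \( G \) is a product of four conjugates of \( h \); in particular, the \( h \)-width of \( G \) is at most four.
\end{MainA}

This is \cite[Theorem~3.12]{BCMVVV}, with four conjugates of \( h \) in place of twelve conjugates of \( h^{\pm1} \).
The authors ask for the best constant, and we check in Proposition~\ref{prop:sharp} that it is four for every \( \alpha \).
For \( \alpha = 0 \), the theorem is due to Bertram \cite{Bertram}, and the following consequence is due to Schreier--Ulam \cite{SchreierUlam}.

\begin{Cor}[{\cite[Corollary~1.1]{BCMVVV}}]
The elements moving only finitely many points of \( N \) form a proper normal subgroup of \( G \) that contains all other proper normal subgroups.
\qed
\end{Cor}

The proof in \cite{BCMVVV} is the only earlier one we know for general \( \alpha \).
Starting from the topological classification of compact ordinals, it extends a lemma of Galvin \cite{Galvin} to fragment a homeomorphism into three factors of small support, and it then applies Anderson's infinite-product method \cite{Anderson} to each factor.

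We work instead with a single conjugacy class.
Call a homeomorphism a \emph{shift} if it strictly increases some continuous integer-valued function whose fibers each contain infinitely many points of \( N \).
The theorem then follows from three observations:
\begin{enumerate}[(1)]
	\item Any two shifts are conjugate.
	\item Every element of \( G \) is a product of two shifts.
	\item If \( h \) satisfies (iii), then a product of two conjugates of \( h \) is a shift.
\end{enumerate}
The key step is (3), where the conjugating map simply permutes the cells of a grid by \( (i,j) \mapsto (j,i+1) \).
The classification of compact ordinals is replaced by one comparison of order types.

Observations (1) and (2) also give the next theorem, with no further construction.

\begin{MainB}
For every ordinal \( \alpha \), each element of \( G \) is a commutator.
\end{MainB}

The case \( \alpha = 0 \) is Ore's theorem \cite{Ore}.
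For general \( \alpha \), it was shown in \cite[Theorem~3.8]{BCMVVV} that three commutators suffice, and it was asked there whether one does.

Finally, the function constructed to prove (2) can replace Galvin's lemma in the proof of \cite[Theorem~3.14]{BCMVVV}, the remaining theorem of that paper about \( G \).
The definition of strong distortion is recalled in Section~\ref{sec:distortion}.

\begin{MainC}
The group \( G \) is strongly distorted for every ordinal \( \alpha \).
\end{MainC}

We do not revisit the results of \cite{BCMVVV} on ordinals of Cantor--Bendixson degree greater than one.

\subsection*{Connections to geometric topology and permutation groups}

The strategy behind (1) and (2) is Tsuboi's \cite{Tsuboi}: given \( f \), find \( t \) whose dynamics are so strong that \( ft \) has the same dynamics as \( t \) and is therefore conjugate to it.
He used this for spheres, and Bhat--Vlamis \cite{BhatVlamis} used it for Euclidean spaces and open annuli.
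An annulus has two ends between which to translate, whereas a compact exhaustion of \( \omega^{\alpha+1} \) runs in only one direction.
We deal with this by folding the exhaustion along a walk on \( \bz \) that visits each integer infinitely often.

In \( \Sym(\bn) \), the shifts are the permutations with infinitely many orbits, all of them infinite.
There, (2) is a known case of the description of the conjugacy classes whose square is the whole group (see \cite{MoranSquare}).
Permutations with infinite orbits have long been used to study products of conjugacy classes, for instance in \cite{DrosteGobel}, and Bergman's proof of Ore's theorem \cite[Appendix]{Bergman} also factors every permutation into two elements of one class.

Two ingredients have counterparts in \cite{BCMVVV}.
Lemma~\ref{lem:large} slightly extends Proposition~3.2 of that paper, and the sets \( U_n \) in our proof of (3) are chosen much as in its Lemma~3.11.
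Both are treated in full below; our proofs assume only textbook facts about ordinals.

\section{Ordinals and their clopen subsets}

Fix an ordinal \( \alpha \).
The last point of \( \omega^{\alpha+1}+1 \) is the only point in its \( (\alpha+1) \)-st Cantor--Bendixson derivative, so every homeomorphism fixes it.
As \( \omega^{\alpha+1}+1 \) is the one-point compactification of \( \omega^{\alpha+1} \), the two spaces have the same homeomorphism group.
Deleting \( 0 \) does not change the order type of \( \omega^{\alpha+1} \) and avoids an exception when \( \alpha = 0 \), so from now on we set
\[
	X = \{ x : 0 < x < \omega^{\alpha+1} \}, \qquad N = \{ \omega^\alpha \cdot k : k \in \bn \}, \qquad G = \Homeo(X).
\]
The set \( N \) is the \( \alpha \)-th derivative of \( X \), and hence is \( G \)-invariant.
A subset of \( N \) is bounded in \( X \) exactly when it is finite.
The intervals \( (\gamma, x] \) with \( \gamma < x \) are compact and open, and they form a neighborhood basis at \( x \in X \).
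In particular, compact subsets of \( X \) are bounded.

\begin{Def}[Large set]
A subset of \( X \) is \emph{large} if it is clopen and contains infinitely many points of \( N \).
\end{Def}

\begin{Lem}
\label{lem:large}
Every large set is homeomorphic to \( X \).
Consequently, given a partition \( \{A_i\}_{i \in I} \) of \( X \) into large sets and a permutation \( \pi \) of \( I \), there is \( g \in G \) with \( g(A_i) = A_{\pi(i)} \) for all \( i \).
\end{Lem}

\begin{proof}
Let \( A \) be large.
For each point \( \omega^\alpha \cdot k \) of \( A \cap N \), the open set \( A \) contains an interval \( (\gamma, \omega^\alpha \cdot k] \) with \( \omega^\alpha\cdot(k-1) \leq \gamma < \omega^\alpha \cdot k \).
This interval is order isomorphic to \( (0,\omega^\alpha] \), because \( \delta + \omega^\alpha = \omega^\alpha \) whenever \( \delta < \omega^\alpha \).
So the order type of \( A \) is at least \( \omega^\alpha \cdot \omega = \omega^{\alpha+1} \), and it is no larger because \( A \subset X \).
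On a closed subset of an ordinal, the order and subspace topologies coincide, and hence \( A \) is homeomorphic to \( X \).
For the second statement, take the union of homeomorphisms \( A_i \to A_{\pi(i)} \).
\end{proof}

\section{The homeomorphism group}

We write composition as juxtaposition, so that \( \ell g \) is the function \( x \mapsto \ell(g(x)) \), and we set \( [a,b] = aba^{-1}b^{-1} \).
Inequalities between functions are meant pointwise.

\subsection{Heights and shifts}

\begin{Def}[Height, shift]
A \emph{height} is a function \( \ell \colon X \to \bz \) such that \( \ell^{-1}(i) \) is large for every \( i \in \bz \).
An element \( t \in G \) is a \emph{shift} if \( \ell t > \ell \) for some height \( \ell \).
\end{Def}

Heights are continuous.
Replacing \( \ell \) with \( -\ell \) shows that the inverse of a shift is a shift.

\begin{Lem}
\label{lem:conjugate}
Any two shifts are conjugate in \( G \).
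\end{Lem}

\begin{proof}
Suppose that \( \ell t > \ell \) for a height \( \ell \).
The set \( D = \{ x : \ell(x) \leq 0 < \ell t(x) \} \) is clopen and contains \( \ell^{-1}(0) \), so it is large, and there is a homeomorphism \( \psi \colon X \to D \).
For each \( x \in X \), the map \( n \mapsto \ell t^n(x) \) is a strictly increasing function \( \bz \to \bz \), so \( t^n(x) \in D \) for exactly one \( n \).
The clopen sets \( t^n(D) \) therefore partition \( X \), and \( (n,x) \mapsto t^n\psi(x) \) is a homeomorphism \( \bz \times X \to X \).
In these coordinates \( t \) is the map \( (n,x) \mapsto (n+1,x) \), which is the same for every shift.
\end{proof}

\begin{Prop}
\label{prop:two shifts}
Every \( f \in G \) is a product of two shifts.
\end{Prop}

\begin{proof}
As compact sets are bounded, we can choose \( \beta_1 < \beta_2 < \cdots \) in \( N \) so that both \( f \) and \( f^{-1} \) map \( (0,\beta_k] \) into \( (0,\beta_{k+1}] \).
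The function \( r(x) = \min\{ k : x \leq \beta_k \} \) is continuous on \( X \) and satisfies \( r f^{\pm1} \leq r+1 \); hence \( |rf - r| \leq 1 \).
Let \( w \colon \bn \to \bz \) be a walk with steps \( \pm1 \) that visits every integer infinitely often, such as
\[
	0,\ 1,\ 0,\ -1,\ 0,\ 1,\ 2,\ 1,\ 0,\ -1,\ -2,\ \ldots
\]
Then \( \ell = wr \) is a height, as \( \ell(\beta_k) = w(k) \), and \( |\ell f - \ell| \leq 1 \).
Lemma~\ref{lem:large}, applied to the fibers of \( \ell \), gives \( t \in G \) with \( \ell t = \ell+2 \).
Now \( \ell f t \geq \ell t - 1 > \ell \), so both factors of \( f = (ft)t^{-1} \) are shifts.
\end{proof}

\begin{Prop}
\label{prop:grid}
If \( h \in G \) moves infinitely many points of \( N \), then \( h\sigma h\sigma^{-1} \) is a shift for some \( \sigma \in G \).
\end{Prop}

\begin{proof}
Given \( \beta \in X \), only finitely many \( x \in N \) satisfy \( x \leq \beta \) or \( h(x) \leq \beta \).
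So there is \( x \in N \) such that \( x \) and \( h(x) \) are distinct and lie above \( \beta \).
If \( U \) is a small enough compact open neighborhood of \( x \), then \( U \) and \( h(U) \) are disjoint and lie above \( \beta \).
Recursively, we obtain compact open sets \( U_1, U_2, \ldots \), each meeting \( N \), such that \( U_n \cap h(U_n) = \varnothing \) and \( U_{n+1} \cup h(U_{n+1}) \) lies above \( U_n \cup h(U_n) \).
An interval \( (0,\beta] \) contains finitely many points of \( N \), so it meets only finitely many of these sets.

Let \( (i_n,j_n)_{n \in \bn} \) list each element of \( \bz^2 \) infinitely often.
Define \( \ell \colon X \to \bz \) to be \( i_n \) on \( U_n \), to be \( j_n \) on \( h(U_n) \), and to be \( 0 \) elsewhere.
By the previous paragraph, \( \ell \) is continuous, so the cells
\[
	C_{i,j} = \{ x \in X : \ell(x) = i \text{ and } \ell h(x) = j \}, \qquad (i,j) \in \bz^2,
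\]
form a clopen partition of \( X \).
As \( U_n \subset C_{i_n,j_n} \), every cell is large; in particular, \( \ell \) is a height.
By Lemma~\ref{lem:large}, there is \( \sigma \in G \) with \( \sigma(C_{i,j}) = C_{j,i+1} \) for all \( i \) and \( j \), that is,
\[
	\ell \sigma = \ell h \qquad \text{and} \qquad \ell h \sigma = \ell + 1.
\]
Using the second identity and then the first,
\[
	\ell h \sigma h \sigma^{-1} = \ell h \sigma^{-1} + 1 = \ell + 1. \qedhere
\]
\end{proof}

\subsection{Normal generators and commutators}

\begin{Thm}[Normal generators]
\label{thm:normal}
Let \( \alpha \) be an ordinal.
The following conditions on \( h \in G \) are equivalent:
\begin{enumerate}[(i)]
	\item \( h \) normally generates \( G \).
	\item \( h \) uniformly normally generates \( G \).
	\item \( h \) moves infinitely many points of \( N \).
\end{enumerate}
When they hold, every element of \( G \) is a product of four conjugates of \( h \); in particular, the \( h \)-width of \( G \) is at most four.
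\end{Thm}

\begin{proof}
Assume (iii).
By Proposition~\ref{prop:grid} and Lemma~\ref{lem:conjugate}, every shift is a product of two conjugates of \( h \).
By Proposition~\ref{prop:two shifts}, every element of \( G \) is then a product of four.
This proves (ii) and the last assertion, and (ii) clearly implies (i).
Finally, the elements moving only finitely many points of \( N \) form a normal subgroup, which is proper because shifts exist and fix no points.
So (i) implies (iii).
\end{proof}

This completes the proof of the main theorem.
The rest of the paper proves the supplementary statements from the introduction.

\begin{Thm}
\label{thm:commutator}
For every ordinal \( \alpha \), each element of \( G \) is a commutator.
\end{Thm}

\begin{proof}
Write \( f \in G \) as a product \( st \) of two shifts.
As \( s^{-1} \) is a shift, Lemma~\ref{lem:conjugate} gives \( g \in G \) with \( t = gs^{-1}g^{-1} \), and then \( f = [s,g] \).
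\end{proof}

The optimality of the constant four comes from a fact about permutations due to Moran (see \cite{MoranInvolution}), whose proof we include.

\begin{Prop}
\label{prop:sharp}
For every ordinal \( \alpha \), there is \( h \in G \) such that the \( h \)-width of \( G \) is exactly four.
\end{Prop}

\begin{proof}
Permuting the order-isomorphic intervals \( (\omega^\alpha\cdot(k-1), \omega^\alpha\cdot k] \) shows that \( G \to \Sym(N) \) is surjective.
Let \( h \) induce a fixed-point-free involution of \( N \).
By Theorem~\ref{thm:normal}, it is enough to show that a \( 3 \)-cycle \( q \in \Sym(N) \) is not a product of three or fewer fixed-point-free involutions.
It is plainly not a product of fewer than two.

Let \( a \), \( b \), and \( c \) be such involutions, and let \( p = bc \).
As \( bpb = p^{-1} \), the map \( b \) permutes the orbits of \( p \).
It preserves none of them: otherwise some \( p^k b \) would have a fixed point, whereas \( p^{2m}b = p^m b p^{-m} \) and \( p^{2m-1}b = p^m c p^{-m} \).
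So \( p \) cannot have exactly one orbit of a given size, and hence \( q \neq bc \).
If \( a \) interchanges two of the points moved by \( q \), then \( aq \) has exactly one orbit of size three; if not, it has exactly one orbit of size six.
Hence \( aq \neq bc \), that is, \( q \neq abc \).
\end{proof}

\subsection{Strong distortion}
\label{sec:distortion}

Following Calegari--Freedman \cite{CalegariFreedman}, we call \( G \) \emph{strongly distorted} if there are natural numbers \( m, k_1, k_2, \ldots \) with the following property: for every sequence \( f_1, f_2, \ldots \) in \( G \), there is a set \( S \subset G \) with \( |S| \leq m \) such that each \( f_n \) is a product of \( k_n \) elements of \( S \).
The next lemma is a standard device (see \cite{Galvin} and \cite[Construction~2.3]{LeRouxMann}), and a version of it is also used in \cite{BCMVVV}.

\begin{Lem}
\label{lem:encode}
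Suppose that \( A \) and \( X \ssm A \) are large and that \( g_1, g_2, \ldots \in G \) fix \( X \ssm A \) pointwise.
Then there are \( u, v, \varphi \in G \) with \( g_n = [u^{-n}\varphi u^n, v] \) for all \( n \in \bn \).
\end{Lem}

\begin{proof}
The fibers of a height partition \( X \) into countably infinitely many large sets.
By Lemma~\ref{lem:large}, we may therefore identify \( X \) with \( \bz^2 \times A \) so that \( x \in A \) corresponds to \( (0,0,x) \).
Let \( u(i,j,x) = (i+1,j,x) \).
Let \( v(0,j,x) = (0,j+1,x) \), and let \( \varphi(i,j,x) = (i,j,g_i(x)) \) for \( i \geq 1 \) and \( j \geq 0 \), with \( v \) and \( \varphi \) fixing all other points.

Put \( \psi = u^{-n}\varphi u^n \).
Both \( \psi \) and \( v \) preserve the first coordinate \( i \), and \( [\psi,v] \) is the identity where \( i \neq 0 \).
Where \( i = 0 \), the map \( \psi \) applies \( g_n \) to the copies of \( A \) with \( j \geq 0 \), the map \( v\psi^{-1}v^{-1} \) applies \( g_n^{-1} \) to those with \( j \geq 1 \), and each fixes the remaining copies.
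So \( [\psi,v] = g_n \).
\end{proof}

\begin{Thm}
\label{thm:distortion}
The group \( G \) is strongly distorted for every ordinal \( \alpha \).
\end{Thm}

\begin{proof}
Let \( f_1, f_2, \ldots \in G \).
Construct \( r \) and \( \ell \) as in Proposition~\ref{prop:two shifts}, now requiring \( f_n^{\pm1} \) to map \( (0,\beta_k] \) into \( (0,\beta_{k+1}] \) whenever \( n \leq k \).
Then \( r f_n^{\pm1} \leq \max(r,n)+1 \leq r+n \), and so \( |\ell f_n - \ell| \leq n \).
Choose \( t \in G \) with \( \ell t = \ell+1 \).

Let \( L = \{ x : \ell(x) \leq 0 \} \) and \( R_n = \{ x : \ell(x) > n+1 \} \).
As \( \ell \leq n \) on \( L \) and on \( f_n(L) \), both sets are disjoint from \( R_n \).
For the same reason, the complements of \( L \cup R_n \) and of \( f_n(L) \cup R_n \) contain \( \ell^{-1}(n+1) \), and so they are large.
By Lemma~\ref{lem:large}, some \( a_n \in G \) agrees with \( f_n \) on \( L \) and with the identity on \( R_n \).
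Now \( b_n = a_n^{-1}f_n \) fixes \( L \) pointwise, \( c_n = t^{-(n+1)} a_n t^{n+1} \) fixes \( X \ssm L \) pointwise, and
\[
	f_n = t^{n+1} c_n t^{-(n+1)} b_n.
\]
Applying Lemma~\ref{lem:encode} to each of the sequences \( (b_n) \) and \( (c_n) \) turns this into a word of length \( 2(n+1) + 2(4n+4) \) in seven fixed elements and their inverses.
We may therefore take \( m = 14 \) and \( k_n = 10n+10 \).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{Bergman}
G.~M. Bergman, \emph{Generating infinite symmetric groups}, Bull. London Math. Soc. \textbf{38} (2006), 429--440.

\bibitem{Bertram}
E.~A. Bertram, \emph{On a theorem of Schreier and Ulam for countable permutations}, J. Algebra \textbf{24} (1973), 316--322.

\bibitem{BCMVVV}
M.~Bhat, R.~Chen, A.~Mamun, A.~Verbanac, E.~Vergo, and N.~G. Vlamis, \emph{Algebraic and geometric properties of homeomorphism groups of ordinals}, arXiv:2412.17103.

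\bibitem{BhatVlamis}
M.~Bhat and N.~G. Vlamis, \emph{Orientation-preserving homeomorphisms of Euclidean space are commutators}, arXiv:2311.00229.

\bibitem{CalegariFreedman}
D.~Calegari and M.~H. Freedman, \emph{Distortion in transformation groups}, with an appendix by Y.~de Cornulier, Geom. Topol. \textbf{10} (2006), 267--293.

\bibitem{DrosteGobel}
M.~Droste and R.~G\"obel, \emph{Products of conjugate permutations}, Pacific J. Math. \textbf{94} (1981), 47--60.

\bibitem{Galvin}
F.~Galvin, \emph{Generating countable sets of permutations}, J. London Math. Soc. (2) \textbf{51} (1995), 230--242.

\bibitem{LeRouxMann}
F.~Le~Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. London Math. Soc. \textbf{50} (2018), 46--62.

\bibitem{MoranInvolution}
G.~Moran, \emph{Products of involution classes in infinite symmetric groups}, Trans. Amer. Math. Soc. \textbf{307} (1988), 745--762.

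\bibitem{MoranSquare}
G.~Moran, \emph{Conjugacy classes whose square is an infinite symmetric group}, Trans. Amer. Math. Soc. \textbf{316} (1989), 493--522.

\bibitem{Ore}
O.~Ore, \emph{Some remarks on commutators}, Proc. Amer. Math. Soc. \textbf{2} (1951), 307--314.

\bibitem{SchreierUlam}
J.~Schreier and S.~Ulam, \emph{\"Uber die Permutationsgruppe der nat\"urlichen Zahlenfolge}, Studia Math. \textbf{4} (1933), 134--141.

\bibitem{Tsuboi}
T.~Tsuboi, \emph{Homeomorphism groups of commutator width one}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1839--1847.

\end{thebibliography}

\end{document}
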